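\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand\tr{\operatorname{Tr}}
\newcommand\ran{\operatorname{ran}}
\newcommand\C{\mathbb{C}}
\def\ket#1{| #1 \rangle}
\def\bra#1{\langle #1 |}
\def\kb#1#2{|#1\rangle\!\langle #2 |}

\title[Entanglement Breaking Channels and Wielandt's Bound]{Entanglement Breaking Channels, PPT Channels, and the Sharp Wielandt Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many iterations a primitive entanglement breaking channel can need before all of its outputs are positive definite. We prove that Wielandt's classical bound $(n-1)^2+1$ holds for all such channels on $n\times n$ matrices, and more generally for all primitive PPT channels, with exactly one family of exceptions. The exceptional channels are given explicitly and have primitivity index $(n-1)^2+2$. This leads to a sharp bound for the stochastic matrix representations of an entanglement breaking channel that does not depend on their size. We also prove the dimension-free bound $(\ell-1)^2+2$ for primitive PPT channels of linear rank $\ell\neq 3$, and show that it is attained whenever $\ell\geq2$.
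\end{abstract}

\maketitle

\section{Introduction}

Perron--Frobenius theory is one of the main tools for studying the repeated application of a quantum channel. A basic quantity in this theory is the index of primitivity $q(\Phi)$, the number of applications of $\Phi$ after which every state has full rank. For $n\times n$ stochastic matrices its largest finite value is $(n-1)^2+1$, by a theorem of Wielandt \cite{wielandt}. For channels on $M_n(\C)$, Sanz, P\'erez-Garc\'ia, Wolf and Cirac \cite{sanz} gave a bound of order $n^4$. This was lowered to $O(n^2\log n)$ by Micha{\l}ek and Shitov \cite{ms}, and to $n^2+2n+O(1)$ in a preprint of Shitov \cite{shitov}. Quadratic bounds beyond the completely positive setting appear in \cite{rahaman,ekblad}, and Aubrun and Bai \cite{ab} showed that the largest index of a qubit channel is $3$.

For entanglement breaking channels, Ahiable, Kribs, Levick, Pereira and Rahaman \cite{aklpr} proved that $q(\Phi)$ is within one of the index of any stochastic matrix representation of $\Phi$. They deduced that $q(\Phi)\le r^2-2r+3$, where $r$ is the Holevo rank. However, $r$ can be $n^2$ or more, and then this bound has order at least $n^4$. For unital entanglement breaking channels and unital PPT channels, Rahaman \cite{rahaman} obtained the bound $n(n-1)$.

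In this paper we find the optimal bound in terms of the dimension. We prove that every primitive PPT channel on $M_n(\C)$ satisfies
\[
q(\Phi)\le n^2-2n+3,
\]
and that equality holds precisely for one explicit family of entanglement breaking channels. All other primitive PPT channels therefore obey Wielandt's original inequality. The proof needs only $2$-positivity and $2$-copositivity. We then show that the Holevo rank in the bound of \cite{aklpr} can also be replaced by the rank $\ell\le r$ of $\Phi$ as a linear map, again for all PPT channels. The one case we do not settle exactly is $\ell=3$, where the largest index is shown to be $6$ or $7$.

Section 2 fixes notation and states the results we quote. Section 3 constructs a substitute for the cycles of a stochastic matrix. Section 4 proves the bound in terms of the dimension, and Section 5 the bound in terms of the linear rank. We close with some open problems.

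\section{Preliminaries}

Throughout, $n\ge2$ and $\ket{1},\dots,\ket{n}$ is an orthonormal basis of $\C^n$. For vectors $z,u$ we write $\kb{z}{u}=zu^*$, and $\ran X$ is the range of a matrix $X$. We put
\[
w_k=(k-1)^2+1 .
\]
A nonnegative matrix $S$ is primitive if some power $S^m$ has only positive entries, and $p(S)$ is the least such $m\geq1$. We say that a nonnegative $k\times k$ matrix has the \emph{Wielandt pattern} if its positive entries are exactly those in positions $(1,k)$, $(2,k)$, and $(j+1,j)$ for $1\le j<k$.

\begin{theorem}[\cite{wielandt,dm}; see {\cite[Section 3.5]{br}}]\label{classical}
Let $k\ge2$. Every primitive $k\times k$ matrix satisfies $p(S)\le w_k$. A nonnegative $k\times k$ matrix is primitive with $p(S)=w_k$ if and only if it has the Wielandt pattern after a simultaneous permutation of its rows and columns.
\end{theorem}

A positive trace-preserving map $\Phi$ on $M_n(\C)$ is \emph{primitive} if there is an $m$ such that $\Phi^m(\rho)$ is positive definite for every density matrix $\rho$. The least such $m$ is $q(\Phi)$. With $\tau$ the transpose map, $\Phi$ is \emph{$2$-copositive} if $\tau\circ\Phi$ is $2$-positive. A channel is a completely positive trace-preserving map, and it is \emph{PPT} if $\tau\circ\Phi$ is also completely positive. The \emph{linear rank} of $\Phi$ is the dimension of $\Phi(M_n(\C))$.

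A channel is entanglement breaking exactly when it has a \emph{Holevo form}
\[
\Phi(X)=\sum_{k=1}^r\tr(F_kX)R_k ,
\]
with density matrices $R_k$ and nonzero matrices $F_k\ge0$ that sum to $I$. Equivalently, it has Kraus operators of rank one \cite{hsr}. Such channels are PPT. The least possible $r$ is the \emph{Holevo rank}, which is clearly at least the linear rank. The \emph{stochastic matrix representation} of a Holevo form is $S=(\tr(F_iR_j))_{i,j}$. If $c$ is the vector with entries $c_k=\tr(F_k\rho)$, then
\begin{equation}\label{iterate}
\Phi^{m+1}(\rho)=\sum_k (S^mc)_kR_k\qquad(m\ge0).
\end{equation}

\begin{theorem}[\cite{aklpr}]\label{source}
If $\Phi$ is a primitive entanglement breaking channel, then each of its stochastic matrix representations $S$ is primitive and $|q(\Phi)-p(S)|\le1$. In particular $q(\Phi)\le w_r+1$, where $r$ is the Holevo rank.
\end{theorem}

\section{Supports and Itineraries}

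In this section $\Phi$ is a primitive trace-preserving map on $M_n(\C)$ that is $2$-positive and $2$-copositive.

For a subspace $Z\subseteq\C^n$ with orthogonal projection $P_Z$, put $\phi(Z)=\ran\Phi(P_Z)$. For a vector $z$ we write $\phi(z)$ for $\phi(\C z)$. A matrix $X\ge0$ lies between two positive multiples of its range projection, so $\ran\Phi(X)=\phi(\ran X)$. It follows that $\phi$ preserves inclusions and sums of subspaces. By primitivity, $\phi(\C^n)=\C^n$, and $\C^n$ is the only nonzero subspace that is invariant under a positive power of $\phi$.

Fix a nonzero vector $v$ and put
\[
V_0=\C v,\qquad V_t=\phi^t(v)=\ran\Phi^t(\kb{v}{v}).
\]
Let $q(v)$ be the least $t$ with $V_t=\C^n$, so that $q(\Phi)=\max_v q(v)$. The sums $V_0+\dots+V_j$ increase strictly until they become $\phi$-invariant. Hence
\begin{equation}\label{span}
V_0+\dots+V_{n-1}=\C^n .
\end{equation}

Our first lemma is the growth argument of Dulmage and Mendelsohn \cite{dm}, which was applied to channels in \cite{sanz}.

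\begin{lemma}\label{growth}
Suppose $0\ne Z\subseteq V_s$ and $Z\subseteq\phi^g(Z)$, where $g\ge1$. Then
\[
q(v)\le s+g(n-\dim Z)\qquad\text{and}\qquad q(v)\le s+1+g(\ell-1),
\]
where $\ell$ is the linear rank of $\Phi$.
\end{lemma}

\begin{proof}
The subspaces $\phi^{jg}(Z)\subseteq V_{s+jg}$ increase with $j$, and do so strictly until they equal $\C^n$. This gives the first bound. The same holds for the subspaces $\phi^{1+jg}(Z)$, which are the ranges of matrices in $\Phi(M_n(\C))$. Nonzero matrices with strictly increasing ranges are linearly independent, so this chain has at most $\ell$ distinct terms. This gives the second bound.
\end{proof}

To use the lemma we must find a recurrent subspace inside an early $V_s$. This is where copositivity enters. The following property is well known; see for instance \cite[Section 3]{park}.

\begin{lemma}\label{range}
For all $z,u\in\C^n$ we have $\ran\Phi(\kb{z}{u})\subseteq\phi(z)\cap\phi(u)$.
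\end{lemma}

\begin{proof}
Put $Y=\Phi(\kb{z}{u})$. By $2$-positivity and $2$-copositivity respectively,
\[
\begin{pmatrix}\Phi(\kb{z}{z})&Y\\ Y^*&\Phi(\kb{u}{u})\end{pmatrix}\ge0
\quad\text{and}\quad
\begin{pmatrix}\Phi(\kb{u}{u})&Y\\ Y^*&\Phi(\kb{z}{z})\end{pmatrix}\ge0 .
\]
In a positive semidefinite block matrix, the range of the upper right block is contained in that of the upper left block.
\end{proof}

For $u,y\in\C^n$, define a linear operator $L_{u,y}$ on $\C^n$ by
\[
L_{u,y}\,z=\Phi(\kb{z}{u})\,y .
\]
By Lemma~\ref{range},
\begin{equation}\label{letters}
L_{u,y}\,z\in\phi(z)\qquad\text{and}\qquad\ran L_{u,y}\subseteq\phi(u).
\end{equation}

For each $j=1,\dots,n$, choose a basis of $V_{j-1}$. The \emph{letters of level $j$} are the operators $L_{u,y}$ with $u$ in this basis and $y\in\{\ket1,\dots,\ket n\}$. We regard letters with different labels $(j,u,y)$ as different, even if they agree as operators. Letters have the following properties.

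\begin{itemize}
\item[(L1)] A letter of level $j$ has range in $V_j$.
\item[(L2)] All letters of level $j$ annihilate $z$ if and only if $\Phi(\kb{z}{u})=0$ for every $u\in V_{j-1}$.
\end{itemize}

If $z\neq0$, then $\Phi(\kb zz)\ne0$. So (L2) shows that a nonzero vector in $V_{j-1}$ is not annihilated by all letters of level $j$. Together with \eqref{span}, it also shows that no nonzero vector is annihilated by all letters.

Order the letters linearly, with lower levels coming first. A word $b_1b_2\dots b_k$ acts on vectors as the operator $b_k\cdots b_2b_1$.

\begin{definition}
For $z\ne0$, let $b(z)$ be the first letter that does not annihilate $z$, and put $Tz=b(z)z$. The itinerary of $z$ is the infinite word
\[
\nu(z)=b(z)\,b(Tz)\,b(T^2z)\dots
\]
\end{definition}

Thus $\nu(Tz)$ is $\nu(z)$ with its first letter deleted. The itinerary is the unique infinite word with the following two properties:

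\begin{itemize}
\item[(I1)] No initial segment of it annihilates $z$.
\item[(I2)] Every word that lexicographically precedes the initial segment of the same length annihilates $z$.
\end{itemize}

The use of lexicographically extremal words to obtain independent vectors is due to Ufnarovskii \cite{ufn}, and the next lemma is a form of his independence theorem. What we add is the choice and ordering of the letters, which control where the resulting eigenvectors lie.

\begin{lemma}\label{independent}
Nonzero vectors with distinct itineraries are linearly independent.
\end{lemma}

\begin{proof}
Suppose there is a linear relation among such vectors with all coefficients nonzero. Let $z$ be the vector in it with the lexicographically least itinerary. By (I1) and (I2), a sufficiently long initial segment of $\nu(z)$ annihilates all the other vectors in the relation, but not $z$. This is a contradiction.
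\end{proof}

Write $\nu(v)=a_1a_2\dots$ and $x_t=T^tv$, and let $s_t$ be the level of $a_t$.

\begin{proposition}\label{cycle}
There are integers $h\ge0$ and $g\ge1$, with $h+g\le n$, such that the following hold.
\begin{enumerate}
\item The vectors $x_0,\dots,x_{h+g-1}$ are linearly independent, and $x_t\in V_t$ for all $t$.
\item We have $s_1=1$ and $s_{t+1}\le s_t+1$. In particular $s_t\le t$.
\item There are linearly independent vectors $z_{h+1},\dots,z_{h+g}$ with
\[
\nu(z_t)=\nu(x_t),\qquad z_t\in V_{s_t},\qquad z_t\in\phi^g(z_t),
\]
and with $z_{t+1}\in\phi(z_t)$ for $h<t<h+g$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{independent} there are at most $n$ distinct itineraries. Let $\nu(x_{h+g})=\nu(x_h)$ be the first repetition in the sequence $\nu(x_0),\nu(x_1),\dots$. Then $h+g\le n$, and (1) follows from Lemma~\ref{independent} and \eqref{letters}.

Some letter of level $1$ does not annihilate $v\in V_0$, so $s_1=1$. By (L1), $x_t\in V_{s_t}$ for $t\geq1$. If $s_t<n$, then some letter of level $s_t+1$ does not annihilate $x_t$, and so $s_{t+1}\le s_t+1$. If $s_t=n$ this inequality is trivial. This proves (2).

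The itinerary $\omega=\nu(x_h)$ is the word $a_{h+1}\dots a_{h+g}$ repeated forever. Let $A$ be the operator of that word. Every vector $A^kx_h=x_{h+kg}$ is nonzero and has itinerary $\omega$. So $A$ is not nilpotent on the span of these vectors, and it has an eigenvector $z_h$ in the span with an eigenvalue $\lambda\ne0$. Property (I2) for $\omega$ passes to linear combinations, so it holds for $z_h$. Property (I1) holds because $A^kz_h\ne0$ for all $k$. Therefore $\nu(z_h)=\omega$.

For $t>h$, put $z_t=T^{t-h}z_h$. Then $\nu(z_t)=\nu(x_t)$, $z_t=a_tz_{t-1}$ and $z_{t+g}=\lambda z_t$. The inclusions in (3) now follow from (L1) and \eqref{letters}. The vectors $z_{h+1},\dots,z_{h+g}$ have distinct itineraries, so they are independent.
\end{proof}

\section{The Sharp Bound in Terms of the Dimension}

We first describe the channels that turn out to be extremal. Let $2\le\ell\le n$ and $0<\theta<\pi/2$, and put $\psi=\cos\theta\,\ket1+\sin\theta\,\ket2$. Let $\Psi_{\ell,\theta}$ be the channel with Holevo form
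\begin{align*}
F_j&=\kb jj\quad(j<\ell), & F_\ell&=\sum_{j=\ell}^n\kb jj,\\
R_j&=F_{j+1}/\tr F_{j+1}\quad(j<\ell), & R_\ell&=\kb\psi\psi .
\end{align*}
For $\ell=n$ this is
\begin{equation}\label{exceptional}
\Psi_{n,\theta}(X)=\sum_{j=1}^{n-1}X_{jj}\,\kb{j+1}{j+1}+X_{nn}\,\kb\psi\psi .
\end{equation}

\begin{proposition}\label{example}
The channel $\Psi_{\ell,\theta}$ has linear rank and Holevo rank equal to $\ell$. It is primitive, with $q(\Psi_{\ell,\theta})=w_\ell+1$.
\end{proposition}

\begin{proof}
Both families $\{F_j\}$ and $\{R_j\}$ are linearly independent, which gives the two ranks. The matrix $S$ of this Holevo form has the Wielandt pattern, so $p(S)=w_\ell$. The space $\C^n$ is the direct sum of the ranges of the $R_j$. Hence \eqref{iterate} is positive definite exactly when every entry of $S^mc$ is positive. As $c$ ranges over all probability vectors, this holds for every $\rho$ exactly when $m\ge p(S)$.
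\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Phi$ be a primitive PPT channel on $M_n(\C)$, or more generally a primitive trace-preserving map that is $2$-positive and $2$-copositive. Then exactly one of the following holds.
\begin{enumerate}
\item $q(\Phi)\le(n-1)^2+1$.
\item In a suitable orthonormal basis, $\Phi=\Psi_{n,\theta}$ for some $0<\theta<\pi/2$. In this case $q(\Phi)=(n-1)^2+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{example}, it suffices to show that $\Phi$ has the form \eqref{exceptional} whenever $q(v)>w_n$ for some $v$. Fix such a $v$, and use the notation of Proposition~\ref{cycle}. The span $Z$ of any of the vectors $z_t$ satisfies $Z\subseteq\phi^g(Z)$, so Lemma~\ref{growth} applies to it.

\smallskip
\noindent\emph{Step 1: $g\ge n-1$ and $h+g=n$.}
Taking $Z=\C z_{h+1}$ gives
\begin{equation}\label{first}
q(v)\le s_{h+1}+g(n-1),\qquad\text{where}\quad s_{h+1}\le h+1\le n-g+1 .
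\end{equation}
If $g\le n-2$, then $n\ge3$ and
\[
q(v)\le n+1+g(n-2)\le n^2-3n+5\le w_n,
\]
contrary to assumption. If $g=n-1$, then \eqref{first} forces $s_{h+1}=2$, and hence $h=1$. Two cases remain:
\[
\text{(A)}\quad g=n-1,\ h=1,\ s_2=2;\qquad\qquad\text{(B)}\quad g=n,\ h=0 .
\]

\smallskip
\noindent\emph{Step 2: $s_t=t$ for $1\le t\le n$.}
In case (A), suppose that $s=s_t<t$ for some $3\le t\le n$. If $s=1$, then $z_t\in V_1$, and Lemma~\ref{growth} gives $q(v)\le1+(n-1)^2=w_n$. If $s\ge2$, then $z_s\in\phi^{s-2}(z_2)\subseteq V_s$. So $V_s$ contains the two independent vectors $z_s$ and $z_t$, and
\[
q(v)\le s+(n-1)(n-2)\le(n-1)^2 .
\]
Both conclusions contradict $q(v)>w_n$.

In case (B), suppose first that $s_t=1$ for some $2\le t\le n$. Then $V_1$ contains $z_1$ and $z_t$, so $q(v)\le1+n(n-2)<w_n$, which is impossible. Thus for $1\le t\le n-1$, the first letter $a_{t+1}$ of $\nu(z_t)$ has level at least $2$. By (L2), $\Phi(\kb{z_t}{v})=0$ for these $t$. Expanding $v=\sum_t\gamma_tz_t$ in the basis $z_1,\dots,z_n$, we obtain
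\[
\Phi(\kb vv)=\gamma_n\,\Phi(\kb{z_n}{v}).
\]
By Lemma~\ref{range} and the inclusion $z_n\in V_{s_n}$,
\[
V_1\subseteq\phi(z_n)\subseteq V_{s_n+1}=\phi^{s_n}(V_1).
\]
Lemma~\ref{growth}, with $Z=V_1$ and period $s_n$, gives $q(v)\le1+s_n(n-1)$. Hence $s_n=n$. Since $s_1=1$ and the levels rise by at most one at each step, $s_t=t$ for all $t\le n$.

\smallskip
\noindent\emph{Step 3: $\Phi$ has a Holevo form with $n$ terms.}
Let $0\le i<t\le n-1$. The first letter that does not annihilate $x_t$ has level $t+1$, so all letters of level $i+1$ annihilate $x_t$. Since $x_i\in V_i$, property (L2) gives
\[
\Phi(\kb{x_t}{x_i})=0 .
\]
Taking the trace shows that $x_i\perp x_t$, and taking the adjoint shows that $\Phi(\kb{x_i}{x_t})=0$. We may therefore take the normalized vectors $x_0,\dots,x_{n-1}$ as our orthonormal basis. In this basis
\[
\Phi(X)=\sum_{j=1}^nX_{jj}R_j,\qquad R_j=\Phi(\kb jj).
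\]

\smallskip
\noindent\emph{Step 4: the states $R_j$.}
The matrix of this Holevo form is $S=(\bra iR_j\ket i)_{i,j}$. Theorems~\ref{classical} and~\ref{source} give
\[
w_n<q(\Phi)\le p(S)+1\le w_n+1,
\]
so $p(S)=w_n$. After reordering the basis, $S$ has the Wielandt pattern. The $R_j$ are positive semidefinite and their diagonals are the columns of $S$. Hence $R_j=\kb{j+1}{j+1}$ for $j<n$, and $R_n$ is supported on the span of $\ket1$ and $\ket2$.

Suppose $R_n$ has rank two. Then, for every $j$, the range of $R_j$ is spanned by the $\ket i$ with $S_{ij}>0$. By \eqref{iterate}, the range of $\Phi^m(\rho)$ is spanned by the $\ket i$ with $(S^mc)_i>0$. This gives $q(\Phi)\le p(S)=w_n$, a contradiction.

So $R_n$ is a pure state whose first two diagonal entries are positive. Adjusting the phases of $\ket1$ and $\ket2$ brings $\Phi$ into the form \eqref{exceptional}.
\end{proof}

\begin{remark}
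The channels \eqref{exceptional} are not unital. So every primitive unital PPT channel has $q(\Phi)\le(n-1)^2+1$, which improves the bound $n(n-1)$ of \cite{rahaman} for all $n\ge3$. For $n=2$, they show that the largest index $3$ of a qubit channel \cite{ab} is already attained by an entanglement breaking channel.
\end{remark}

\subsection{Stochastic Matrix Representations}

Because the exceptions in Theorem~\ref{main} are explicit, the theorem also gives sharp bounds for two related indices. Following \cite{sanz}, let $i(\Phi)$ be the least $m$ such that the products of $m$ Kraus operators of $\Phi$ span $M_n(\C)$. Equivalently, it is the least $m$ such that $\Phi^m$ has a positive definite Choi matrix.

\begin{corollary}\label{matrices}
Let $\Phi$ be a primitive entanglement breaking channel on $M_n(\C)$, and let $S$ be a stochastic matrix representation of $\Phi$ of any size. Then
\[
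\max\{q(\Phi),\ i(\Phi),\ p(S)\}\le n^2-2n+3 .
\]
Each of the three indices attains this value for every $n\ge2$.
\end{corollary}

\begin{proof}
Choose nonzero Kraus operators $\kb{r_k}{f_k}$. The $f_k$ span $\C^n$ by trace preservation. The products of $m+1$ Kraus operators span the same space as the operators $\kb{z}{f_k}$ with $z\in\phi^m(r_k)$. Hence $i(\Phi)\le q(\Phi)+1$. Also $p(S)\le q(\Phi)+1$ by Theorem~\ref{source}. This proves the bound in case (1) of Theorem~\ref{main}.

Now let $\Phi=\Psi_{n,\theta}$. Write $\Phi(\kb jj)=\kb{r_j}{r_j}$, and let $W$ be the matrix of the Holevo form \eqref{exceptional}. The $r_j$ form a basis of $\C^n$. Up to scalars, the nonzero products of $m+1$ of the Kraus operators $\kb{r_j}{j}$ are the $\kb{r_k}{j}$ with $(W^m)_{kj}>0$. So $i(\Phi)=w_n+1$.

Take any Holevo form $\{F_k,R_k\}$ of this channel. Since $\Phi(\kb jj)$ is pure, $\bra jF_k\ket j>0$ forces $R_k=\kb{r_j}{r_j}$. Each $k$ therefore determines a unique such $j=j(k)$, and $F_k=\alpha_k\kb{j(k)}{j(k)}$ with $\alpha_k>0$. The $\alpha_k$ with a given value of $j(k)$ sum to one. Hence $(S^m)_{kk'}=\alpha_k(W^m)_{j(k)j(k')}$ for $m\geq1$, and $p(S)=w_n$.

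It remains to attain the bound for $p(S)$. Index a Holevo form by the pairs $(k,j)$ with $W_{kj}>0$, and put
\[
F_{(k,j)}=W_{kj}\kb jj,\qquad R_{(k,j)}=\kb kk .
\]
The resulting channel acts on diagonal matrices as $W$ and annihilates off-diagonal entries, so it is primitive. Its matrix satisfies
\[
(S^{m+1})_{(k',j'),(k,j)}=W_{k'j'}\,(W^m)_{j'k}.
\]
All pairs $(j',k)$ occur here, so $p(S)=w_n+1$.
\end{proof}

\section{The Linear Rank of a PPT Channel}

We turn to bounds that do not involve $n$. For nonnegative matrices, such bounds are known in terms of the Boolean rank \cite{gkp} and the minimal polynomial \cite{hn,shen}. Like \cite{hn}, we use a polynomial identity satisfied by the map to restrict how its supports evolve.

Let $\Phi$ be a primitive PPT channel with Kraus operators $K_1,\dots,K_d$ and linear rank $\ell$. Let $p_k$ be the trace of $\Phi^k$ as an operator on $M_n(\C)$, so that
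\begin{equation}\label{traces}
p_k=\sum_{i_1,\dots,i_k}|\tr(K_{i_1}\cdots K_{i_k})|^2\ge0 .
\end{equation}
Let $X^\ell-c_1X^{\ell-1}-\dots-c_\ell$ be the characteristic polynomial of the restriction of $\Phi$ to its range. The $p_k$ are the power sums of its roots, and Newton's identities read
\[
p_k=c_1p_{k-1}+\dots+c_{k-1}p_1+kc_k\qquad(k\le\ell).
\]
In this section, $g$ denotes the least $k\geq1$ with $p_k>0$. Since $1$ is an eigenvalue of $\Phi$, not all $c_k$ vanish. Hence $g\le\ell$, $c_1=\dots=c_{g-1}=0$ and $c_g>0$. The Cayley--Hamilton theorem gives
\begin{equation}\label{ch}
\Phi^{\ell+1}=c_g\Phi^{\ell+1-g}+\dots+c_\ell\Phi .
\end{equation}
Every positive power of $\Phi$ is thus a linear combination of $\Phi,\dots,\Phi^\ell$. For any $v\neq0$, in the notation of Section 3, it follows that
\begin{equation}\label{rankspan}
V_1+\dots+V_\ell=\C^n,\qquad V_{\ell+1}\subseteq U:=V_1+\dots+V_{\ell+1-g}.
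\end{equation}

\begin{proposition}\label{girth}
We have $q(\Phi)\le\ell+3+g(\ell-2)$.
\end{proposition}

\begin{proof}
Fix $v\neq0$. Let $\mathcal K$ be the span of the Kraus operators. Let $\mathcal L$ be the span of the $L_{u,y}$ with $u\in U$ and $y\in\C^n$, and let $\mathcal N=\{K\in\mathcal K:KU=0\}$. From the Kraus form,
\[
L_{u,y}=\sum_i\overline{\bra yK_i\ket u}\,K_i ,
\]
so $\mathcal L\subseteq\mathcal K$. If $\beta\in\C^d$ is orthogonal to the coefficient vectors of all these operators, then $\sum_i\beta_iK_i$ annihilates $U$. Therefore $\mathcal K=\mathcal L+\mathcal N$.

By \eqref{traces}, the multilinear form $\tr(A_1\cdots A_g)$ is not identically zero on $\mathcal K\times\dots\times\mathcal K$. We claim that it takes a nonzero value with $A_1\in\mathcal L$.

Suppose not. By cyclicity of the trace, the form then vanishes whenever any argument lies in $\mathcal L$. So it is nonzero at some $A_1,\dots,A_g\in\mathcal N$. The product $A_1\cdots A_g$ has a left eigenvector, a row vector $\eta_0$, with nonzero eigenvalue. Put $\eta_j=\eta_0A_1\cdots A_j$ for $1\le j\le g$. Each of these rows annihilates $U$, and $\eta_g$ is a nonzero multiple of $\eta_0$.

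Since $\eta_j=\eta_{j-1}A_j$ and $A_jV_t\subseteq V_{t+1}$, the condition $\eta_jV_t\ne0$ implies $\eta_{j-1}V_{t+1}\ne0$. So if one of $\eta_1,\dots,\eta_g$ is nonzero on $V_t$, then one of them is nonzero on $V_{t+1}$. By the first part of \eqref{rankspan}, one of them is nonzero on some $V_t$ with $t\le\ell$. Hence one of them is nonzero on $V_{\ell+1}\subseteq U$. This contradiction proves the claim.

By linearity we may take $A_1=L_{u,y}$ with $u\in V_t$ and $t\le\ell+1-g$. Let $z$ be an eigenvector of $A_1\cdots A_g$ with nonzero eigenvalue. Then $z\in\phi^g(z)$, and $z\in\ran A_1\subseteq V_{t+1}$ by \eqref{letters}. The second bound of Lemma~\ref{growth} gives
\[
q(v)\le(\ell+2-g)+1+g(\ell-1)=\ell+3+g(\ell-2).\qedhere
\]
\end{proof}

\begin{theorem}\label{rankthm}
Let $\Phi$ be a primitive PPT channel on $M_n(\C)$ with linear rank $\ell$. If $\ell\ne3$, then
\[
q(\Phi)\le\ell^2-2\ell+3 ,
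\]
and if $\ell=3$, then $q(\Phi)\le7$. Whenever $2\le\ell\le n$, there is an entanglement breaking channel on $M_n(\C)$ of linear rank $\ell$ with $q(\Phi)=\ell^2-2\ell+3$.
\end{theorem}

\begin{proof}
The last statement is Proposition~\ref{example}. If $\ell=1$, then $q(\Phi)=1$. If $\ell=2$, the density matrices in the range of $\Phi$ form a line segment, with endpoints $R_1$ and $R_2$ say. The coordinates of $\Phi(X)$ with respect to $R_1,R_2$ are positive functionals of $X$ that sum to the trace. So $\Phi$ has Holevo rank two, and $q(\Phi)\le3$ by Theorem~\ref{source}. Now let $\ell\ge3$.

If $g\le\ell-2$, Proposition~\ref{girth} gives $q(\Phi)\le\ell^2-3\ell+7$. This equals $7$ for $\ell=3$, and it is at most $\ell^2-2\ell+3$ for $\ell\ge4$.

If $g=\ell$, then \eqref{ch} shows that $\Phi$ is a positive multiple of arbitrarily high powers of itself. So $q(\Phi)=1$.

Finally, let $g=\ell-1$. Then $p_1=0$, so Newton's identities and \eqref{traces} give $c_\ell=p_\ell/\ell\ge0$. Equation \eqref{ch} becomes
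\[
\Phi^{\ell+1}=c_{\ell-1}\Phi^2+c_\ell\Phi,\qquad c_{\ell-1}>0 .
\]
If $c_\ell=0$, then $\Phi^2$ is a positive multiple of arbitrarily high powers of $\Phi$, and $q(\Phi)\le2$. If $c_\ell>0$, then $\Phi^{j+1}=\sum_{k=1}^\ell C_{kj}\Phi^k$ for $1\le j\le\ell$, where $C$ is a nonnegative matrix with the Wielandt pattern. Hence
\[
\Phi^{m+1}=\sum_{k=1}^\ell(C^m)_{k1}\Phi^k .
\]
For $m=w_\ell$, all of these coefficients are positive. By \eqref{rankspan}, $V_{m+1}=V_1+\dots+V_\ell=\C^n$ for every $v\neq0$. So $q(\Phi)\le w_\ell+1$.
\end{proof}

\begin{remark}
For entanglement breaking channels, the weaker bound $(\ell+1)^2+2$ can be extracted from earlier work. The minimal polynomial of any representation $S$ has degree $\mu\le\ell+2$, by \eqref{ch} and the factorization in \cite{aklpr}. Shen \cite{shen} proved that $p(S)\le(\mu-1)^2+1$, and Theorem~\ref{source} then applies. That argument is not available for general PPT channels.
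\end{remark}

\subsection{Examples}

Proposition~\ref{example} shows that the bound $r^2-2r+3$ of \cite{aklpr} is attained for every Holevo rank $r\ge2$. Nevertheless, $r$ can be far larger than the parameters used here.

The entanglement breaking depolarizing channel $X\mapsto(X+\tr(X)I)/(n+1)$ is invertible as a linear map, so it has $r\ge n^2$. For every primitive entanglement breaking channel with $r\geq n^2$, Corollary~\ref{matrices} replaces a bound of order at least $n^4$ by one of order $n^2$.

Next, let $n\ge5$, and consider the channel $X\mapsto\sum_jX_{jj}R_j$, where $R_j$ is the diagonal density matrix with entries proportional to $(i-j)^4$, $1\le i\le n$. It is primitive and has linear rank at most $5$. Its outputs $R_j$ have $n$ different ranges, whereas a Holevo form with $r$ terms allows at most $2^r$ ranges. So $r\ge\log_2n$, and the Holevo rank is not bounded by any function of the linear rank.

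\section{Conclusion \& Outlook}

The largest primitivity index of an entanglement breaking channel on $M_n(\C)$ is $n^2-2n+3$, one more than for stochastic matrices of order $n$. Passing to PPT channels neither raises this value nor adds extremal channels. The same number is the sharp bound for the stochastic matrix representations and for the index $i(\Phi)$ of an entanglement breaking channel.

Several questions remain. We have not decided whether the largest index at linear rank three is $6$ or $7$. We also do not know whether the bound on $i(\Phi)$ in Corollary~\ref{matrices} extends to PPT channels. Finally, for doubly stochastic matrices Lewin \cite{lewin} lowered Wielandt's bound to about $n^2/4$. It would be interesting to know whether unital entanglement breaking channels admit a similar improvement.

\end{document}
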